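\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Exact finite size ground state energies\\ for the open Perk--Schultz chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $U_q(sl_N)$-invariant Perk--Schultz chain with $q=\e^{\ii\gamma}$ on the unit circle, where the Hamiltonian is not Hermitian. Between 2002 and 2004 Alcaraz and Stroganov conjectured that at $\gamma=\pi/N$ its ground state energy, and the lowest energies in a family of sectors, are sums of free fermion energies. They also conjectured that the $sl_N$ chain at $\gamma=\pi K/(N+K)$ and the $sl_K$ chain at $\pi-\gamma$ have the same ground state energy up to an explicit shift. We prove these conjectures for all $N$ and $K$, all system sizes, and arbitrary positive couplings.

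To do so we locate the ground state for every $0<\gamma<\pi$. Its Young diagram consists of the boxes in the first $N$ rows on which a certain linear function is smallest. The main step is to show that suitable seminormal idempotents of the Hecke algebra have non-negative matrices in the Kazhdan--Lusztig basis. This also extends the Lieb--Mattis ordering of energy levels to the range $\gamma\leq\pi/N$, which is optimal.
\end{abstract}

\section*{Introduction}

The ground state of an integrable quantum spin chain is usually found by the Bethe ansatz. One selects a solution of the Bethe equations, guided by numerical work on small systems, and follows it to the thermodynamic limit. At a few special values of the parameters the energy can instead be written down for every finite size. Even then, it remains to show that the solution belongs to a non-zero vector, and that no other state has lower energy.

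For Hermitian antiferromagnets the second question is often answered by the Perron--Frobenius theorem in the spin basis, as in the work of Lieb and Mattis \cite{LM} and its extension to $SU(N)$ by Hakobyan \cite{Hak}. Quantum group invariant chains with $|q|=1$ \cite{PS90} have complex entries in that basis, and levels belonging to different multiplets can cross.

\subsection*{The Perk--Schultz chain}

Each of $L$ sites carries one of $N$ species of particle. With $E^{ab}$ the matrix units, $q=\e^{\ii\gamma}$ and $0<\gamma<\pi$, the Hamiltonian of the open Perk--Schultz chain \cite{PSch,dVGR} is $H=-\sum_{i=1}^{L-1}J_iU_i$, where $U_i$ acts on sites $i$ and $i+1$ as
\[
U=\sum_{1\leq a<b\leq N}\left(E^{ab}\otimes E^{ba}+E^{ba}\otimes E^{ab}+q\,E^{aa}\otimes E^{bb}+q^{-1}E^{bb}\otimes E^{aa}\right).
\]
The integrable chain has $J_i=1$, but we allow any $J_i>0$. By the lowest energy we mean the eigenvalue of smallest real part, which will turn out to be real. For the whole chain we denote it by $E_0(N,\gamma)$.

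From numerical diagonalisation with $J_i=1$, Alcaraz and Stroganov conjectured that
\[
E_0(N,\pi/N)=1-2(L-n-1)\cos\frac{\pi}{N}-\frac{\sin\big((2n+1)\pi/2L\big)}{\sin(\pi/2L)},\qquad n=\lfloor L/N\rfloor.
\]
More generally, they conjectured that all the energies of a free fermion chain occur in specified sectors, and give the lowest energy in each of them. These are Conjectures 3--5 of \cite{AS1} for $N=3$, and they are extended to all $N$ in \cite{AS2}. (In \cite{AS1,AS3} the sign of $q$ is reversed, so that this point is written $q=\e^{\ii\pi(N-1)/N}$.) They further conjectured that $E_0(N-1,\pi/N)=-2(L-1)\cos(\pi/N)$, and in \cite{AS4} extended this to a relation between two different ranks, which in our notation is
\[
E_0\Big(N,\frac{\pi K}{N+K}\Big)-E_0\Big(K,\frac{\pi N}{N+K}\Big)=2(1-L)\sin\frac{\pi(N-K)}{2(N+K)}.
\]
This relation can be viewed as a finite size counterpart of the level-rank duality of non-unitary coset theories \cite{ABS}.

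Solutions of the nested Bethe equations with the free fermion energies were found in \cite{AS1,AS2}, and wave functions were studied in \cite{AS3}. These works do not show that the energies are the lowest. A related special eigenvector of the periodic height model was constructed from the $q$KZ equation by Di Francesco and Zinn-Justin \cite{DFZJ}. As far as we know, the conjectures above have remained open for $N\geq3$.

\subsection*{Layout of the paper}

Section~\ref{sec:hecke} recalls the Hecke algebra and three of its representations. In Section~\ref{sec:generic} we locate the ground state for generic $\gamma$ (Theorem~\ref{thm:ground}) and prove the ordering of energy levels (Theorem~\ref{thm:LM}). Section~\ref{sec:roots} passes to roots of unity, where we identify the simple module that carries the lowest energy. The duality is proved in Section~\ref{sec:dual} (Theorem~\ref{thm:dual}), and the free fermion conjectures in Section~\ref{sec:free} (Theorem~\ref{thm:free}).

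Some of the tools have been used before in related settings. Perron--Frobenius arguments in diagram and canonical bases were used to order the levels of ferromagnetic chains in \cite{NSS,NNS}. Kildetoft and Mazorchuk \cite{KM} used a Perron--Frobenius vector to single out a composition factor of a cell module, for algebras with non-negative structure constants. For $|q|=1$ the structure constants of the Hecke algebra can be negative, and Proposition~\ref{prop:pos} supplies the positivity that we need. The use of ladders in Sections~\ref{sec:roots}--\ref{sec:free} goes back to James \cite{J76} and to Lascoux, Leclerc and Thibon \cite{LLT}. Ladders of other slopes appear in \cite{DY}.

\section{The Hecke algebra}
\label{sec:hecke}

\begin{defn}
The Hecke algebra $\HH_L$ is the complex algebra with generators $U_1,\ldots,U_{L-1}$ and relations
\[
U_i^2=2\cos\gamma\ U_i,\qquad U_iU_{i+1}U_i-U_i=U_{i+1}U_iU_{i+1}-U_{i+1},
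\]
together with $U_iU_j=U_jU_i$ for $|i-j|>1$. We fix $J_i>0$ and put
\[
z=\sum_{i=1}^{L-1}J_iU_i.
\]
\end{defn}

The elements $T_i=q-U_i$ satisfy the braid relations and $(T_i-q)(T_i+q^{-1})=0$. We call $\gamma$ \emph{generic} if $\gamma/\pi$ is irrational. In this case $\HH_L$ is semisimple, and its simple modules are the Specht modules $S^\lambda$, where $\lambda$ is a partition of $L$. We label them so that $U_i=0$ on $S^{(L)}$. Partitions are identified with their Young diagrams, $(r,c)$ is the box in row $r$ and column $c$, and $\trianglerighteq$ is the dominance order. The book \cite{Mat} is a general reference for Specht modules and their seminormal form.

All the modules below have matrices that are Laurent polynomials in $q$. An identity between their characters at generic $\gamma$ therefore holds at every $\gamma$, as an identity between lists of composition factors.

\subsection{Spin chain representation}

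The matrices $U_i$ of the Introduction represent $\HH_L$ on $(\mathbb C^N)^{\otimes L}$, and $H=-z$. The number of particles of each species is conserved. If these numbers, sorted, form the partition $\mu$, we speak of the \emph{sector} $\mu$. After a change of signs of the basis vectors this sector is the $q$-permutation module, so its composition factors are those of
\begin{equation}
\label{eq:young}
\bigoplus_{\lambda\trianglerighteq\mu}\big(S^\lambda\big)^{\oplus K_{\lambda\mu}}.
\end{equation}
The Kostka numbers $K_{\lambda\mu}$ are positive for all $\lambda\trianglerighteq\mu$. Thus the eigenvalues of $H$ are those of $-z$ on the modules $S^\lambda$ with at most $N$ rows.

\subsection{Kazhdan--Lusztig representation}

We use the Kazhdan--Lusztig basis $\{C_w\}$ of $\HH_L$, indexed by permutations, in the version with $C_{s_i}=U_i$. We need the following facts \cite{KL79,KL80}; for the description of the order in (ii) see \cite{Geck}.
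\begin{itemize}
\item[i.] The product $U_iC_w$ is either $2\cos\gamma\,C_w$, or a combination of elements $C_y$, $y\neq w$, with non-negative integer coefficients independent of $\gamma$. The same holds for $C_wU_i$.
\item[ii.] Draw an arrow $w\to y$ if $y\neq w$ and $C_y$ occurs in some $U_iC_w$ or $C_wU_i$. The strongly connected components of this graph are the two-sided cells, which are labelled by the partitions of $L$. There is a path from the cell $\lambda$ to the cell $\mu$ if and only if $\lambda\trianglerighteq\mu$.
\item[iii.] The strongly connected components for left multiplication alone are the left cells. Each spans a subquotient of $\HH_L$ as a left module. For generic $\gamma$, a left cell inside the two-sided cell $\lambda$ gives the module $S^\lambda$.
\end{itemize}
From now on $S^\lambda$ denotes, for every $\gamma$, the module of a fixed left cell of shape $\lambda$, with its Kazhdan--Lusztig basis. The matrix of $z$ on $S^\lambda$ is real and irreducible, and its off-diagonal entries are non-negative. We can therefore apply the Perron--Frobenius theorem.

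\begin{defn}
We write $\rho(\lambda)=\rho_\gamma(\lambda)$ for the Perron--Frobenius eigenvalue of $z$ on $S^\lambda$. It is real, algebraically simple, and larger than the real part of every other eigenvalue. Its left and right eigenvectors are strictly positive, and it is continuous in $\gamma$.
\end{defn}

In particular $E_0(N,\gamma)=-\max\rho(\lambda)$, where $\lambda$ runs over the partitions with at most $N$ rows.

Let $I$ be an interval in the dominance order. By (ii), the $C_w$ in the cells $\nu\in I$ form a basis of a subquotient $B_I$ of $\HH_L$ as a bimodule. For generic $\gamma$,
\begin{equation}
\label{eq:BI}
B_I\cong\bigoplus_{\nu\in I}\End(S^\nu).
\end{equation}
A vector or an operator on $B_I$ or $S^\lambda$ will be called non-negative if all its entries in the Kazhdan--Lusztig basis are non-negative. For example, multiplication by $U_i+2$ is non-negative.

\subsection{Seminormal representation}

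The Jucys--Murphy elements $X_1=1$, $X_{k+1}=T_kX_kT_k$ commute. A \emph{weight} of a module is a sequence of joint generalised eigenvalues of $X_1,\ldots,X_L$.

\begin{defn}
The \emph{height} of the box $b=(r,c)$ is
\begin{equation}
\label{eq:height}
h(b)=\gamma\,(r-1)+(\pi-\gamma)(c-1),
\end{equation}
and its \emph{residue} is $q^{2(c-r)}=\e^{-2\ii h(b)}$.
\end{defn}

The height increases strictly along rows and columns, and the heights of adjacent boxes differ by less than $\pi$. Two boxes have the same residue exactly when their heights agree modulo $\pi$. For generic $\gamma$ all heights are distinct.

We write a standard tableau as the sequence $t=(b_1,\ldots,b_k)$ of its boxes. For every $\gamma$, the weights of $S^\lambda$, counted with multiplicity, are the residue sequences of the standard tableaux of shape $\lambda$.

For generic $\gamma$ and $k\leq L$, let $P_t\in\HH_L$ be the projector onto the joint eigenspace of $X_1,\ldots,X_k$ given by the residues of $t$. It is non-zero on $S^\nu$ if and only if $\nu$ contains the shape of $t$, and it has rank one there if $k=L$. For $k<L$, Young's seminormal form gives
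\begin{equation}
\label{eq:semi}
P_tU_kP_t=\sum_b\Big(\cos\gamma+\sin\gamma\,\cot\big(h(b)-h(b_k)\big)\Big)P_{(t,b)},
\end{equation}
where $b$ runs over the boxes that can be added to $t$. The coefficient is the usual diagonal entry $\sin((d+1)\gamma)/\sin(d\gamma)$, with $d$ the content $c-r$ of $b_k$ minus that of $b$. The off-diagonal entries move the label $k$, so they are removed by $P_t$.

\section{The ground state for generic $\gamma$}
\label{sec:generic}

\begin{defn}
Let $\Omega$ be the strip formed by the first $N$ rows, or by the first $K$ columns. A \emph{lowest diagram} in $\Omega$ is a set of $L$ boxes of $\Omega$ such that every other box of $\Omega$ is at least as high as all of them.
\end{defn}

A lowest diagram is a Young diagram, and for generic $\gamma$ it is unique. We will show that it labels the ground state. We first illustrate this for two small sizes, with $J_i=1$ and $\delta=2\cos\gamma$.

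\subsection{Example: $L=3$}

Here $\rho(3)=0$, $\rho(2,1)=\delta+1$ and $\rho(1^3)=2\delta$. For $N\geq3$ the ground state has shape $(1^3)$ when $\gamma<\pi/3$, shape $(2,1)$ when $\pi/3<\gamma<2\pi/3$, and shape $(3)$ when $\gamma>2\pi/3$. The two crossings occur where $h(3,1)=h(1,2)$ and where $h(2,1)=h(1,3)$.

\subsection{Example: $L=4$}

Now $\rho(4)=0$, and
\[
\rho(3,1)=\delta+\sqrt2,\quad \rho(2,2)=\tfrac12\big(3\delta+\sqrt{\delta^2+8}\big),\quad \rho(2,1,1)=2\delta+\sqrt2,\quad \rho(1^4)=3\delta.
\]
The shapes $(1^4)$ and $(2,1,1)$ cross at $\gamma=\pi/4$, where $h(4,1)=h(1,2)$. At $\gamma=\pi/3$ we have $\rho(2,2)=\rho(1^4)=3$. In both cases the two diagrams have the same list of heights.

\subsection{Positivity of the idempotents}

For generic $\gamma$ we define a total order on the partitions of $L$. We write $\lambda\prec\mu$ if the box of least height in the symmetric difference of $\lambda$ and $\mu$ belongs to $\lambda$. Let $t(\mu)$ be the standard tableau that lists the boxes of $\mu$ by increasing height.

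\begin{prop}
\label{prop:pos}
Let $\gamma$ be generic, let $I$ be a dominance interval, and let $\mu$ be the $\prec$-least element of $I$. Then left multiplication by $P_{t(\mu)}$ is non-negative on $B_I$. In particular, taking $I=\{\mu\}$, the matrix of $P_{t(\mu)}$ on $S^\mu$ is non-negative for every $\mu$.
\end{prop}

\begin{proof}
Write $t(\mu)=(b_1,\ldots,b_L)$, and let $P_k$ be the operator on $B_I$ given by $P_{(b_1,\ldots,b_k)}$. Then $P_1$ is the identity. Suppose that $P_k$ is non-negative, so that $A=P_k(U_k+2)P_k$ is non-negative as well.

A box $b$ contributes to \eqref{eq:semi} on $B_I$ only if some $\nu\in I$ contains $b_1,\ldots,b_k$ and $b$. For such a box we claim that
\begin{equation}
\label{eq:window}
h(b_k)<h(b_{k+1})\leq h(b)<h(b_k)+\pi.
\end{equation}
The last inequality holds because $b$ is adjacent to one of $b_1,\ldots,b_k$. If $h(b)<h(b_{k+1})$, then $b\notin\mu$, while $\nu$ contains every box of $\mu$ that is lower than $b$. This would give $\nu\prec\mu$, so the middle inequality holds too.

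The cotangent is strictly decreasing on $(0,\pi)$, and $\sin\gamma>0$. By \eqref{eq:semi} and \eqref{eq:window}, the largest eigenvalue $a$ of $A$ on the image of $P_k$ thus belongs to $b=b_{k+1}$, and to no other box. Hence
\[
P_{k+1}=\lim_{s\to\infty}\e^{-sa}\,\e^{sA}P_k,
\]
which is non-negative. The first statement follows by induction. The matrix on a left cell is a diagonal block of the matrix on $B_{\{\mu\}}$, which gives the second.
\end{proof}

\begin{prop}
\label{prop:interval}
In the setting of Proposition~\ref{prop:pos}, suppose that $\mu$ is one of the two endpoints of $I$. Then $\rho(\mu)>\rho(\nu)$ for all other $\nu\in I$.
\end{prop}

\begin{proof}
Let $Z$ be the operator $x\mapsto zx+xz$ on $B_I$. Its off-diagonal entries are non-negative, and it is block triangular with respect to the two-sided cells. The diagonal block of the cell $\nu$ is irreducible, with Perron--Frobenius eigenvalue $2\rho(\nu)$.

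Put $\rho_*=\max_{\nu\in I}\rho(\nu)$. By \eqref{eq:BI}, the eigenvalue $2\rho_*$ of $Z$ has no Jordan block, and all other eigenvalues have smaller real part. The limit
\[
\Pi=\lim_{s\to\infty}\e^{s(Z-2\rho_*)}
\]
therefore exists. It is non-negative, and its image lies in the sum of those $\End(S^\nu)$ for which $\rho(\nu)=\rho_*$.

Suppose that $\rho(\nu)=\rho_*$ for some $\nu\neq\mu$. We first take $\mu$ to be the endpoint dominated by all of $I$. The diagonal block of $\Pi$ on the cell $\nu$ is non-zero. So some column $\Psi$ of $\Pi$ is a non-negative vector with a non-zero entry in that cell, and $Z\Psi=2\rho_*\Psi$. Since $\e^Z\Psi=\e^{2\rho_*}\Psi$, property (ii) shows that $\Psi$ is strictly positive on every cell of $I$ dominated by $\nu$. This includes the cell $\mu$.

Let $\phi$ be the positive left eigenvector of the block $\mu$, extended by zero to the other cells. A path from the cell $\nu$ to the cell $\mu$ enters $\mu$ from some other cell, on which $\Psi$ is positive. Consequently
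\[
2\rho_*\,\phi(\Psi)=\phi(Z\Psi)>2\rho(\mu)\,\phi(\Psi),
\]
and $\rho(\mu)<\rho_*$. It follows that $\Psi$ has no component in $\End(S^\mu)$, and so $P_{t(\mu)}\Psi=0$. However, $P_{t(\mu)}$ is non-negative by Proposition~\ref{prop:pos}, its diagonal block on the cell $\mu$ is non-zero, and $\Psi$ is strictly positive on that cell. This is a contradiction.

If $\mu$ is the other endpoint, we apply the same argument to the transposes of $Z$, $\Pi$ and $P_{t(\mu)}$. These act on the dual of $B_I$, which has the dual decomposition to \eqref{eq:BI}, and all arrows are reversed.
\end{proof}

\subsection{Solution for general $L$}

\begin{thm}
\label{thm:ground}
Let $\gamma$ be generic, and let $\lambda$ be the lowest diagram in the first $N$ rows. Then $\rho(\lambda)>\rho(\nu)$ for every other partition $\nu$ with at most $N$ rows. Hence $E_0(N,\gamma)=-\rho(\lambda)$, and the ground states form a single quantum group multiplet, of highest weight $\lambda$.
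\end{thm}

\begin{proof}
Take $\nu\neq\lambda$ with at most $N$ rows. Let $b$ be the highest box of $\nu$, and let $b'$ be the lowest box of the strip outside $\nu$. Then $h(b')<h(b)$. Removing $b$ and adding $b'$ gives a partition $\nu'\prec\nu$ with at most $N$ rows.

As $\nu$ and $\nu'$ differ by moving one box, they are comparable in the dominance order. Every partition in the interval between them has at most $N$ rows. Let $\mu$ be the $\prec$-least element of this interval, so that $\mu\neq\nu$. Then $\mu$ is also $\prec$-least in the interval between $\mu$ and $\nu$, of which it is an endpoint. By Proposition~\ref{prop:interval}, $\rho(\mu)>\rho(\nu)$. Thus no $\nu\neq\lambda$ attains the maximum.
\end{proof}

\begin{thm}
\label{thm:LM}
Let $0<\gamma\leq\pi/N$, and let $\mu$ have at most $N$ rows. Then $\rho(\mu)\geq\rho(\nu)$ for all $\nu\trianglerighteq\mu$, and the inequality is strict if $\gamma$ is generic and $\nu\neq\mu$. In particular, the lowest energy in the sector $\mu$ is $-\rho(\mu)$.
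\end{thm}

\begin{proof}
Let $\gamma<\pi/N$ be generic. Since $(N-1)\gamma<\pi-\gamma$, the height orders the boxes of the first $N$ rows column by column. If $\nu\trianglerighteq\mu$ and $\nu\neq\mu$, then the first column in which they differ is longer in $\mu$, so $\mu\prec\nu$. We can thus apply Proposition~\ref{prop:interval} to the interval between $\mu$ and $(L)$. The remaining values of $\gamma$ follow by continuity, and the last statement follows from \eqref{eq:young}.
\end{proof}

For $N\geq2$ the range of $\gamma$ cannot be enlarged. Indeed, for $L=N$ and generic $\gamma>\pi/N$ the lowest diagram is not $(1^N)$.

\section{Specialisation to roots of unity}
\label{sec:roots}

We now take $\gamma/\pi$ rational. Note that $q^2\neq1$. The modules $S^\lambda$ may be reducible, and we want to know which composition factor carries $\rho(\lambda)$.

We need two facts about modules of the affine Hecke algebra, which apply to $\HH_L$-modules through the elements $X_k$. The first follows from Kato's irreducibility theorem \cite{Kato}, and the second is due to Grojnowski and Vazirani. Both can be found in \cite{GV}; see also \cite[Chapters 4 and 5]{Kle} for the degenerate version.
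\begin{itemize}
\item[(A)] If a weight consists of consecutive constant blocks of lengths $m_1,\ldots,m_p$, then its multiplicity in any finite-dimensional module is divisible by $m_1!\cdots m_p!$.
\item[(B)] For a module $M$, let $M[a^m]$ be the sum of the weight spaces whose weights end in $m$ copies of $a$, regarded as an $\HH_{L-m}$-module. Let $D$ be simple, and let $m\geq1$ be maximal with $D[a^m]\neq0$. Then $D[a^m]$ is a sum of $m!$ copies of a simple module $D^-$, and $D$ is determined up to isomorphism by $a$, $m$ and $D^-$.
\end{itemize}

\begin{defn}
Let $h_1\leq\cdots\leq h_L$ be the heights of the boxes of $\lambda$. The \emph{ladder weight} of $\lambda$ is
\[
\omega(\lambda)=\big(\e^{-2\ii h_1},\ldots,\e^{-2\ii h_L}\big).
\]
\end{defn}

\begin{lm}
\label{lm:ladder}
If a standard tableau $(b_1,\ldots,b_L)$ of any shape has residue sequence $\omega(\lambda)$, then $h(b_k)\leq h_k$ for all $k$. The module $S^\lambda$ has exactly one composition factor, counted with multiplicity, in which the weight $\omega(\lambda)$ occurs.
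\end{lm}

\begin{proof}
We have $h(b_1)=h_1=0$. For $k>1$ the box $b_k$ is adjacent to an earlier box, so by induction $h(b_k)<h_{k-1}+\pi\leq h_k+\pi$. Since $h(b_k)\equiv h_k$ modulo $\pi$, we get $h(b_k)\leq h_k$.

If the tableau has shape $\lambda$, then summing over $k$ shows that equality holds throughout. The tableau therefore lists the boxes of $\lambda$ by weakly increasing height. Conversely, every such list is a standard tableau with residue sequence $\omega(\lambda)$. So $\omega(\lambda)$ has multiplicity $m_1!\cdots m_p!$ in $S^\lambda$, where the $m_j$ are the multiplicities of the distinct heights. By (A), all of this multiplicity lies in one factor.
\end{proof}

We denote this composition factor by $D(\lambda)$.

\begin{prop}
\label{prop:carrier}
For every $\lambda$, the number $\rho(\lambda)$ is the eigenvalue of $z$ on $D(\lambda)$ with largest real part. In particular, if $D(\lambda)\cong D(\mu)$ then $\rho(\lambda)=\rho(\mu)$.
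\end{prop}

\begin{proof}
Approach $\gamma$ through generic values along which the tableau $t=t(\lambda)$ is constant. At each of them, Proposition~\ref{prop:pos} shows that $P_t$ is a non-negative matrix of rank one on $S^\lambda$. It is thus the product of a non-negative column vector and a non-negative row vector. These are right and left eigenvectors of all the $X_k$, with eigenvalues given by the residues of $t$.

We normalise the two vectors and pass to a convergent subsequence. In the limit we obtain a right eigenvector $v$ and a left eigenvector $v^*$ at $\gamma$. Both are non-zero and non-negative, and both have weight $\omega(\lambda)$.

Choose submodules $M_2\subset M_1\subseteq S^\lambda$ with $M_1/M_2\cong D(\lambda)$. By Lemma~\ref{lm:ladder}, the weight $\omega(\lambda)$ occurs neither in $S^\lambda/M_1$ nor in $M_2$. Hence $v\in M_1$, and $v^*$ vanishes on $M_2$. By the Perron--Frobenius theorem,
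\[
\psi=\lim_{s\to\infty}\e^{s(z-\rho(\lambda))}v
\]
is a strictly positive eigenvector with eigenvalue $\rho(\lambda)$. It lies in $M_1$. It does not lie in $M_2$, because $v^*(\psi)>0$. So $\rho(\lambda)$ is an eigenvalue on $D(\lambda)$, and every other eigenvalue on $S^\lambda$ has smaller real part.
\end{proof}

\begin{prop}
\label{prop:strips}
Let $\lambda$ and $\mu$ be lowest diagrams in two strips, each of which may consist of rows or of columns. If $\lambda$ and $\mu$ have the same list of heights, then $D(\lambda)\cong D(\mu)$.
\end{prop}

\begin{proof}
We use induction on $L$, the case $L=1$ being trivial. Suppose that the greatest height $h_L$ occurs $m$ times, and put $a=\e^{-2\ii h_L}$. Removing these $m$ boxes from $\lambda$ leaves a lowest diagram $\lambda^-$ in the same strip.

Let $b$ be a removable box of $\lambda$. Its right neighbour (for a strip of rows) or the neighbour beneath it (for a strip of columns) lies in the strip but not in $\lambda$. This neighbour has height at least $h_L$, so $h(b)>h_L-\pi$. The removable boxes of residue $a$ are therefore exactly the $m$ boxes of height $h_L$.

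Adjacent boxes have different residues. If a standard tableau of shape $\lambda$ ends in a run of boxes of residue $a$, all these boxes are thus removable from $\lambda$. It follows that $S^\lambda[a^{m+1}]=0$. It also follows, from the branching rule, that $S^\lambda[a^m]$ has the composition factors of $m!$ copies of $S^{\lambda^-}$.

We now apply (B) to $D=D(\lambda)$, for which $m$ is the maximal exponent. The functor $M\mapsto M[a^m]$ is exact, so $D^-$ is a composition factor of $S^{\lambda^-}$. It contains the weight $\omega(\lambda^-)$, and hence $D^-\cong D(\lambda^-)$.

The same argument applies to $\mu$, with the same $a$ and $m$. By induction $D(\lambda^-)\cong D(\mu^-)$, and (B) gives $D(\lambda)\cong D(\mu)$.
\end{proof}

As we approach $\gamma$ through generic values on one side, the lowest diagram becomes constant, and it is still a lowest diagram at $\gamma$. Combining Theorem~\ref{thm:ground} with the last two propositions, we find that for every $0<\gamma<\pi$,
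\begin{equation}
\label{eq:E0}
E_0(N,\gamma)=-\rho_\gamma(\lambda)\qquad\text{for any lowest diagram $\lambda$ in the first $N$ rows.}
\end{equation}

\section{Duality between the ranks $N$ and $K$}
\label{sec:dual}

\begin{thm}
\label{thm:dual}
Let $N,K\geq1$ and $\gamma=\pi K/(N+K)$. For every $L$ and all positive couplings,
\[
E_0(N,\gamma)-E_0(K,\pi-\gamma)=-2\cos\gamma\,\sum_{i=1}^{L-1}J_i.
\]
\end{thm}

\begin{proof}
Replacing $\gamma$ by $\pi-\gamma$ replaces $q$ by $-q^{-1}$, which leaves the relations of the $T_i$ unchanged. Identifying the two algebras through the $T_i$ replaces $U_i$ by $U_i-2\cos\gamma$, and it fixes the $X_k$. Residues and heights are transposed. Comparing weights at generic values shows that the Specht module of shape $\kappa$ at $\pi-\gamma$ has the same character as that of the transposed shape $\kappa'$ at $\gamma$. Thus
\[
\rho_{\pi-\gamma}(\kappa)=\rho_\gamma(\kappa')-2\cos\gamma\sum_iJ_i.
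\]
By \eqref{eq:E0} it remains to show that $\rho_\gamma(\lambda)=\rho_\gamma(\mu)$, where $\lambda$ is a lowest diagram in the first $N$ rows and $\mu$ is a lowest diagram in the first $K$ columns.

In units of $\pi/(N+K)$, the height of $(r,c)$ is $K(r-1)+N(c-1)$. The generating functions of the heights in the two strips are
\[
\frac{1-x^{KN}}{1-x^K}\cdot\frac1{1-x^N}\qquad\text{and}\qquad\frac1{1-x^K}\cdot\frac{1-x^{NK}}{1-x^N},
\]
and these are equal. So $\lambda$ and $\mu$ have the same list of heights, and the result follows from Propositions~\ref{prop:strips} and~\ref{prop:carrier}.
\end{proof}

Since $\cos\gamma=\sin\big(\pi(N-K)/2(N+K)\big)$, setting $J_i=1$ gives the relation stated in the Introduction. The chain with one species has $H=0$, so the case $K=1$ reads
\[
E_0\Big(N,\frac{\pi}{N+1}\Big)=-2\cos\frac{\pi}{N+1}\,\sum_{i=1}^{L-1}J_i.
\]

\section{The free fermion point}
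\label{sec:free}

Throughout this section $N\geq2$ and $\gamma=\pi/N$. We put $n=\lfloor L/N\rfloor$ and $k_0=L-n-1$.

\begin{defn}
For $0\leq k\leq L$, let $\sigma_k$ be the sector in which one species has $L-k$ particles and the other $N-1$ species share $k$ particles as equally as possible. Let $\varepsilon_1\geq\cdots\geq\varepsilon_{L-1}$ be the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $2J_i\cos\gamma$ and off-diagonal entries $\sqrt{J_iJ_{i+1}}$. We write
\[
E^{(k)}=-(\varepsilon_1+\cdots+\varepsilon_k).
\]
\end{defn}

For $J_i=1$ we have $\varepsilon_j=2\cos(\pi/N)+2\cos(\pi j/L)$.

\begin{thm}
\label{thm:free}
For every $L$ and all positive couplings, the following hold.
\begin{itemize}
\item[i.] For each $k$-element subset $A$ of $\{1,\ldots,L-1\}$, the number $-\sum_{j\in A}\varepsilon_j$ is an eigenvalue of $H$. It occurs in the sector $\sigma_k$ if $k\leq k_0$, in the sector $\sigma_{k+1}$ if $k\geq k_0$, and in every sector dominated by the one named.
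\item[ii.] The lowest energy in the sector $\sigma_k$ is $E^{(k)}$ if $k\leq k_0$, and $E^{(k-1)}$ if $k>k_0$.
\item[iii.] The ground state energy is $E_0(N,\pi/N)=E^{(k_0)}$.
\end{itemize}
\end{thm}

For $J_i=1$, summing the cosines in (iii) gives the formula in the Introduction. The proof compares the sectors with the hooks $\eta_k=(L-k,1^k)$, $0\leq k\leq L-1$.

\subsection{Hook representations}

\begin{lm}
\label{lm:hook}
The eigenvalues of $z$ on $S^{\eta_k}$ are the sums $\sum_{j\in A}\varepsilon_j$ with $|A|=k$. In particular $\rho(\eta_k)=-E^{(k)}$.
\end{lm}

\begin{proof}
The reflection representation $R$ has a basis $e_1,\ldots,e_{L-1}$ with $U_ie_i=2\cos\gamma\,e_i$, $U_ie_{i\pm1}=e_i$, and $U_ie_j=0$ otherwise. Conjugating by $\mathrm{diag}(\sqrt{J_i})$ shows that $z$ has the eigenvalues $\varepsilon_j$ on $R$.

Let $U_i$ act on $\Lambda^kR$ as a derivation. Since $U_i$ has rank one on $R$, we have $q^{1-k}\Lambda^k(T_i)=q-U_i$ on $\Lambda^kR$. These operators satisfy the braid relations. The derivations also satisfy $U_i^2=2\cos\gamma\,U_i$, again because of the rank, so we have a representation of the Hecke algebra for every $q$. At $q=1$ it is the $k$th exterior power of the reflection representation of the symmetric group, so its character is that of $S^{\eta_k}$. As $z$ acts by a derivation, its eigenvalues are as stated.
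\end{proof}

\begin{lm}
\label{lm:heights}
The hook $\eta_k$ has the same list of heights as $\sigma_k$ if $k\leq k_0$, and as $\sigma_{k+1}$ if $k\geq k_0$.
\end{lm}

\begin{proof}
Put $M=N-1$. In units of $\pi/N$ the height of $(r,c)$ is $(r-1)+M(c-1)$. The heights of $\eta_k$ are $0,1,\ldots,k$ together with $M,2M,\ldots,(L-k-1)M$.

If $k\leq k_0$, then $L-k\geq n+1$ and $k<M(n+1)$. We may therefore take the row of length $L-k$ to be the first row of $\sigma_k$. It has the heights $0,M,\ldots,(L-k-1)M$. Rows $2,\ldots,N$ are filled column by column, and have the heights $1,\ldots,k$.

If $k\geq k_0$, then $L-k-1\leq n$ and $k+1\geq Mn$. We may now take the row of length $L-k-1$ to be row $N$ of $\sigma_{k+1}$. It has the heights $M,2M,\ldots,(L-k-1)M$, and the first $M$ rows have the heights $0,1,\ldots,k$.
\end{proof}

\subsection{Regularisation}

At $\gamma=\pi/N$ the simple modules $D^\kappa$ are labelled by the $N$-regular partitions $\kappa$, which are those without $N$ equal non-zero rows. The module $D^\kappa$ is a composition factor of $S^\kappa$ \cite{Mat}. The sets of boxes of equal height are the ladders of James. Sliding the boxes of $\lambda$ along their ladders towards the first row gives $\lambda^R\trianglerighteq\lambda$, the unique $N$-regular partition with the same list of heights as $\lambda$. We use the following part of James's regularisation theorem \cite{J76}, in its version for Hecke algebras \cite[Theorem 6.21]{J90}:
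\begin{equation}
\label{eq:james}
\text{if $D^\kappa$ is a composition factor of $S^\lambda$, then $\kappa\trianglerighteq\lambda^R$.}
\end{equation}

\begin{lm}
\label{lm:reg}
If $\lambda^R$ has at most $N$ rows, then $D(\lambda)\cong D^{\lambda^R}$.
\end{lm}

\begin{proof}
Write $D(\lambda)=D^\kappa$. By \eqref{eq:james}, $\kappa$ can be obtained from $\lambda^R$ by repeatedly moving a box to an earlier row. Each move goes up by at most $N-1$ rows and to the right by at least one column. It thus changes the height of the box by at least $(\pi-\gamma)-(N-1)\gamma=0$. So the total height of $\kappa$ is at least that of $\lambda$.

On the other hand, $S^\kappa$ has the weight $\omega(\lambda)$. By Lemma~\ref{lm:ladder}, the boxes of $\kappa$ can be listed so that the $k$th has height at most $h_k$. All these inequalities must then be equalities. Hence $\kappa$ is $N$-regular and has the same heights as $\lambda$, which means that $\kappa=\lambda^R$.
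\end{proof}

\subsection{Proof of the free fermion conjectures}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Fix $0\leq k\leq L-1$, and let $\sigma$ be the partition paired with $\eta_k$ in Lemma~\ref{lm:heights}. (For $k=k_0$ we may take either one.) Then $\eta_k^R=\sigma^R\trianglerighteq\sigma$, and this partition has at most $N$ rows.

By \eqref{eq:james}, every composition factor of $S^{\eta_k}$ is some $D^\kappa$ with $\kappa\trianglerighteq\sigma$. It occurs in $S^\kappa$, and so by \eqref{eq:young} it occurs in the sector $\sigma$ and in every sector dominated by $\sigma$. Together with Lemma~\ref{lm:hook}, this proves (i).

Lemma~\ref{lm:reg} gives $D(\sigma)\cong D(\eta_k)$. By Proposition~\ref{prop:carrier} and Lemma~\ref{lm:hook},
\[
\rho(\sigma)=\rho(\eta_k)=-E^{(k)}.
\]
By Theorem~\ref{thm:LM}, the lowest energy in the sector $\sigma$ is $-\rho(\sigma)$, which proves (ii).

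Finally, in the sector $\sigma_{k_0+1}$ every species has $n$ or $n+1$ particles. This partition is dominated by every partition with at most $N$ rows, so the sector contains all the eigenvalues of $H$. Thus (iii) follows from (ii).
\end{proof}

\section*{Conclusion}

We have located the ground state of the open Perk--Schultz chain for every rank, size and $0<\gamma<\pi$. Its Young diagram is found by filling the first $N$ rows in order of the height \eqref{eq:height}, and it does not depend on the couplings. At a root of unity, the lowest energy is carried by a simple module that can be read off from the heights. The conjectures of Alcaraz and Stroganov on the ground state energies then reduce to coincidences between lists of heights: those of two strips for the duality, and those of a sector and a hook for the free fermion point. The Bethe ansatz is not used at any stage, and the results hold equally for chains with random positive couplings.

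\section*{Outlook}

Our results concern the open chain only. Conjectures 1 and 2 of \cite{AS1} are analogous statements for the periodic chain with three species, and we have not addressed them. A proof along the present lines would need a version of Proposition~\ref{prop:pos} for the affine Hecke algebra. We have also not considered the special eigenvalue of the inhomogeneous transfer matrix conjectured in \cite{AS3}.

It would be interesting to know whether the ordering of energy levels for $\gamma>\pi/N$ can be described in every sector, and whether the height function has an analogue for the chains with integrable boundary terms, which are governed by Hecke algebras of type $B$.

\begin{thebibliography}{99}
\bibitem{AS1} F.~C. Alcaraz and Yu.~G. Stroganov, \emph{The finite size $SU(3)$ Perk--Schultz model with deformation parameter $q=\exp(2\ii\pi/3)$}, arXiv:cond-mat/0201354 (2002).
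\bibitem{AS2} F.~C. Alcaraz and Yu.~G. Stroganov, \emph{Free fermion branches in some quantum spin models}, arXiv:cond-mat/0205567 (2002).
\bibitem{AS3} F.~C. Alcaraz and Yu.~G. Stroganov, \emph{The wave functions for the free-fermion part of the spectrum of the $SU_q(N)$ quantum spin models}, arXiv:cond-mat/0212475 (2002).
\bibitem{AS4} F.~C. Alcaraz and Yu.~G. Stroganov, \emph{New conjecture for the $SU_q(N)$ Perk--Schultz models}, arXiv:cond-mat/0410749 (2004).
\bibitem{ABS} D. Altschuler, M. Bauer and H. Saleur, \emph{Level-rank duality in non-unitary coset theories}, J. Phys. A 23 (1990), L789.
\bibitem{dVGR} H.~J. de Vega and A. Gonz\'alez-Ruiz, \emph{Exact solution of the $SU_q(n)$ invariant quantum spin chains}, arXiv:hep-th/9309022 (1993).
\bibitem{DFZJ} P. Di Francesco and P. Zinn-Justin, \emph{Quantum Knizhnik--Zamolodchikov equation, generalized Razumov--Stroganov sum rules and extended Joseph polynomials}, arXiv:math-ph/0508059 (2005).
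\bibitem{DY} P. Dimakis and G. Yue, \emph{Combinatorial wall-crossing and the Mullineux involution}, J. Algebraic Combin. 50 (2019), 49--72.
\bibitem{Geck} M. Geck, \emph{Kazhdan--Lusztig cells and the Murphy basis}, Proc. London Math. Soc. 93 (2006), 635--665.
\bibitem{GV} I. Grojnowski and M. Vazirani, \emph{Strong multiplicity one theorems for affine Hecke algebras of type $A$}, Transform. Groups 6 (2001), 143--155.
\bibitem{Hak} T. Hakobyan, \emph{The ordering of energy levels for $SU(n)$ symmetric antiferromagnetic chains}, arXiv:cond-mat/0403587 (2004).
\bibitem{J76} G.~D. James, \emph{On the decomposition matrices of the symmetric groups II}, J. Algebra 43 (1976), 45--54.
\bibitem{J90} G.~D. James, \emph{The decomposition matrices of $GL_n(q)$ for $n\leq10$}, Proc. London Math. Soc. 60 (1990), 225--265.
\bibitem{Kato} S. Kato, \emph{Irreducibility of principal series representations for Hecke algebras of affine type}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 929--943.
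\bibitem{KL79} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.
\bibitem{KL80} D. Kazhdan and G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980), 185--203.
\bibitem{KM} T. Kildetoft and V. Mazorchuk, \emph{Special modules over positively based algebras}, arXiv:1601.06975 (2016).
\bibitem{Kle} A. Kleshchev, \emph{Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.
\bibitem{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Hecke algebras at roots of unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. 181 (1996), 205--263.
\bibitem{LM} E. Lieb and D. Mattis, \emph{Ordering energy levels of interacting spin systems}, J. Math. Phys. 3 (1962), 749--751.
\bibitem{Mat} A. Mathas, \emph{Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, American Mathematical Society, 1999.
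\bibitem{NNS} B. Nachtergaele, S. Ng and S. Starr, \emph{Ferromagnetic ordering of energy levels for $U_q(\mathfrak{sl}_2)$ symmetric spin chains}, arXiv:1105.5264 (2011).
\bibitem{NSS} B. Nachtergaele, W. Spitzer and S. Starr, \emph{Ferromagnetic ordering of energy levels}, arXiv:math-ph/0308006 (2003).
\bibitem{PS90} V. Pasquier and H. Saleur, \emph{Common structures between finite systems and conformal field theories through quantum groups}, Nucl. Phys. B 330 (1990), 523--556.
\bibitem{PSch} J.~H.~H. Perk and C.~L. Schultz, \emph{New families of commuting transfer matrices in $q$-state vertex models}, Phys. Lett. A 84 (1981), 407--410.
\end{thebibliography}

\end{document}
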